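\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\li}{\mathrm{li}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{A short proof of the asymptotic formula for class number sums
of indefinite binary quadratic forms in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{MSC2020: primary: 11E41; secondary: 11L40}}

\begin{abstract}
Sarnak evaluated the sum of the class numbers of indefinite binary quadratic forms over the
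discriminants whose fundamental unit is less than $x$. Hashimoto restricted the discriminants to
an arithmetic progression and obtained an explicit leading term with remainder $O(x^{5/3+\ve})$,
using a Tchebotarev-type prime geodesic theorem that is uniform in the level. We give a short proof
with no spectral theory, no group theory and no sieve. Its inputs are Dirichlet's class number formula,
the P\'olya--Vinogradov inequality and Weil's bound for Kloosterman sums to a prime modulus.
We also show that the stated leading coefficient needs a correction when the modulus has more than one
prime factor, and we prove the corrected formula for every modulus.
\end{abstract}

\section{Introduction}

Let $\D$ be the set of positive non-square integers $D\equiv0,1\bmod 4$. For $D\in\D$, write $h(D)$ for the
number of $\mathrm{SL}_2(\bZ)$-classes of primitive binary quadratic forms of discriminant $D$, and put
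$\epsilon(D):=(t+u\sqrt D)/2$, where $(t,u)$ is the least positive solution of $t^2-Du^2=4$.
The mean value of $h(D)\log\epsilon(D)$ over $D<x$ was asserted by Gauss \cite{G} and established by
Siegel \cite{Si}. Sarnak \cite{Sa1} separated the two factors by ordering the discriminants according
to $\epsilon(D)$. From the prime geodesic theorem he deduced that
\begin{align}\label{sarnak}
\sum_{D\in\D,\ \epsilon(D)<x}h(D)\sim\li(x^2),\qquad \li(x):=\int_2^x\frac{dy}{\log y}.
\end{align}

Raulf \cite{Ra} extended \eqref{sarnak} to arithmetic progressions, with a weak remainder term.
The main theorem of Hashimoto \cite[Theorem 4.8]{Ha1} states that
\begin{align}\label{goal}
\sum_{\substack{D\in\D,\ \epsilon(D)<x\\ D\equiv\delta\bmod n}}h(D)=\eta\,\li(x^2)+O(x^{5/3+\ve})
\end{align}
for all $n$ and $\delta$, and expresses $\eta$ through local densities. His proof rests on twisted
prime geodesic theorems with uniform remainder terms \cite{JK} and on bounds for the number and the size of
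the small eigenvalues of congruence subgroups. It continues with a count of matrices modulo prime powers,
a M\"obius sieve in $u$ and a separate estimate for large $u$.

This paper proves \eqref{goal} without any of these. There are three steps:
(i) write the sum as a sum of $L(1,\chi_D)$ over $D=(t^2-4)/u^2$, and truncate the $L$-series;
(ii) split each term, as a function of $t$, into factors of prime power period;
(iii) bound the Fourier coefficients of these factors by Weil's estimate or trivially.
The resulting inequality, Lemma \ref{key}, controls the sums over $t$, the convergence of the leading
coefficient and its tail, for all $u$ together. The factorization in (ii) also gives the value of $\eta$.

One point in our main result, Theorem \ref{main}, differs from \cite{Ha1}. We prove \eqref{goal} with an
explicit $\eta$ for all $n$ and $\delta$, and our expression for $\eta$ is Hashimoto's when $n$ is a prime power
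or $n\mid24\delta$. For general $n$ the expression printed in \cite{Ha1} is not correct: its cases $n=5$ and $n=10$
contradict each other. Remark \ref{correction} and the Example in Section 4.2 explain the difference.

The tools are all classical. Truncation by the P\'olya--Vinogradov inequality is the method of \cite{Si}.
Summation over the pairs $(t,u)$ comes from Sarnak \cite{Sa1,Sa2} and Raulf \cite{Ra}
(see also Lamzouri \cite{Lam}), and Peter \cite{Pe} worked with periodic approximations in $t$.
The closest argument to ours is that of Soundararajan and Young \cite[Lemma 2.3 and Section 5]{SY}, who,
building on Kuznetsov \cite{Ku} and Bykovskii \cite{By}, complete the sum over $t$ and apply Weil's bound.
Chatzakos, Harcos and Kaneko \cite{CHK} adapted it to $t$ in a progression modulo an odd prime.
That argument combines the different $u$ in Zagier's $L$-series, and it reaches the exponent $5/3$ through
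the subconvexity bound of Conrey and Iwaniec \cite{CI}. We keep the different $u$ apart, which lets us impose
a condition on $D$, and we observe that the P\'olya--Vinogradov inequality already gives $5/3$.
Acosta Reche \cite{AR} has a much smaller remainder in the Tchebotarev-type theorem of any fixed level,
but \eqref{goal} involves all the levels $nu$ at once. Related sums are the subject of \cite{Ha2}, which we
have not been able to consult.

\section{Class number formula and character sums}

Put $e(z):=e^{2\pi iz}$. The Kronecker symbol $(\Delta/q)$ is completely multiplicative in $q\geq1$ and is the
Legendre symbol at odd primes, while $(\Delta/2)=0,1,-1$ for $\Delta\equiv0\bmod4$, $\Delta\equiv1\bmod 8$,
$\Delta\equiv5\bmod8$ respectively. Apart from the elementary theory of the Pell equation, we quote only the
following three results.

\begin{fact}\label{facts}
1. (Dirichlet; see \cite[Part Four]{Lan}.) For $D\in\D$, the function $\chi_D(q):=(D/q)$ is a non-principal
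character modulo $D$, and $h(D)\log\epsilon(D)=\sqrt D\,L(1,\chi_D)$.\\
2. (P\'olya--Vinogradov; see \cite[Chapter 23]{Da}.) The sum of a non-principal character modulo $D$,
primitive or not, over any interval is $O(\sqrt D\log D)$.\\
3. (Weil \cite{We}.) If $p$ is a prime and $p\nmid a$, then
$\big|\sum_{y=1}^{p-1}e(a(y+\bar y)/p)\big|\leq2\sqrt p$, where $y\bar y\equiv1\bmod p$.
\end{fact}

By the second statement and partial summation,
\begin{align}\label{trunc}
L(1,\chi_D)=\sum_{q\leq Q}\frac{\chi_D(q)}{q}+O\bigg(\frac{\sqrt D\log D}{Q}\bigg)\qquad(Q\geq1).
\end{align}
For an odd prime $p$, the congruence $y+\bar y\equiv t\bmod p$ has $1+((t^2-4)/p)$ solutions $y$.
Summing this over $t$, first alone and then against $e(at/p)$, and using the third statement, we get
\begin{align}\label{weil}
\sum_{t\bmod p}\leg{t^2-4}{p}=-1,\qquad
\bigg|\sum_{t\bmod p}\leg{t^2-4}{p}e\Big(\frac{at}{p}\Big)\bigg|\leq2\sqrt p\quad(a\in\bZ).
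\end{align}

For a function $f$ on $\bZ$ with period $P$, let $M(f)$ be its mean value and put
\begin{align*}
\hat f(a):=\sum_{t\bmod P}f(t)e(at/P),\qquad K(f;P):=\max_{a\in\bZ}|\hat f(a)|.
\end{align*}
We record the usual completion of sums in this notation.

\begin{lem}\label{complete}
1. We have $|M(f)|\leq K(f;P)/P$ and, for $x\geq2$,
\begin{align*}
\sum_{3\leq t<x}f(t)=M(f)x+O\big(K(f;P)\log 2P\big).
\end{align*}
2. If $f_1,f_2$ have coprime periods $P_1,P_2$, then $M(f_1f_2)=M(f_1)M(f_2)$ and
$K(f_1f_2;P_1P_2)\leq K(f_1;P_1)K(f_2;P_2)$.
\end{lem}

\begin{proof}
We have $M(f)=\hat f(0)/P$. Sum $f(t)=P^{-1}\sum_{-P/2<a\leq P/2}\hat f(a)e(-at/P)$ over $3\leq t<x$.
The term $a=0$ gives $M(f)(x+O(1))$, and for $a\neq0$ the geometric sum over $t$ is $O(P/|a|)$.
This proves the first part. The second is the Chinese remainder theorem.
\end{proof}

\section{Pell equation and local densities}

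\subsection{Relations between the discriminants and the pairs $(t,u)$}

Put $D_{t,u}:=(t^2-4)/u^2$. If $t\geq3$, then $t^2-4$ is positive and not a square, so $D_{t,u}$ lies in $\D$
whenever it is an integer congruent to $0$ or $1$ modulo $4$. The positive solutions of the Pell equation are
given by the powers of $\epsilon(D)$. Hence the pairs $(t,u)$ with $t\geq3$, $u\geq1$ and $D_{t,u}\in\D$
correspond bijectively to the pairs $(D,\nu)$ with $D\in\D$ and $\nu\geq1$, by
\begin{align}\label{pell}
D=D_{t,u},\qquad t=y+y^{-1},\qquad u\sqrt D=y-y^{-1},\qquad\text{where } y=\epsilon(D)^\nu .
\end{align}

Fix $n\geq1$, and choose an arbitrary integer $\delta(u)$ for every $u\geq1$. From now on, implied constants
depend only on $n$ and $\ve$, where $0<\ve<1/2$. For $t\in\bZ$ and $u\geq1$, call $(t,u)$ \emph{admissible} if
\begin{align*}
D_{t,u}\in\bZ,\qquad D_{t,u}\equiv0,1\bmod4,\qquad D_{t,u}\equiv\delta(u)\bmod n.
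\end{align*}
For $q\geq1$, put $f_{u,q}(t):=(D_{t,u}/q)$ if $(t,u)$ is admissible, and $f_{u,q}(t):=0$ otherwise.

We now split $f_{u,q}$ into local factors. As in \cite{Ha1}, $u_m$ denotes the largest divisor of $u$
coprime to $m$. Let $A_p:=\bZ$ for odd primes $p$ and $A_2:=\{\Delta\in\bZ\mid\Delta\equiv0,1\bmod4\}$.
For fixed $u$ and a prime $p$, write $k=\ord_pu$, $r=\ord_pn$ and $\Delta=(t^2-4)/p^{2k}$.
For $j\geq0$ put (with $0^0=1$)
\begin{align*}
g_{p,j}(t):=\begin{cases}(\Delta/p)^j,&(\Delta\in A_p,\ \Delta\equiv\delta(u)u_p^2\bmod p^r),\\
0,&(\text{otherwise}).\end{cases}
\end{align*}

\begin{lem}\label{factor}
Let $P:=4nu^2q$. Then $f_{u,q}=\prod_pg_{p,\ord_pq}$. The factor at $p$ has period $p^{\ord_pP}$, and it is
identically $1$ if $p\nmid P$.
\end{lem}

\begin{proof}
The number $D_{t,u}$ is an integer if and only if $\Delta$ is an integer for every $p$. We have
$\Delta=u_p^2D_{t,u}$, where $p\nmid u_p$, and $u_p^2\equiv1\bmod8$ if $p=2$. So the local conditions together
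are equivalent to admissibility, and then $(\Delta/p)=(D_{t,u}/p)$. The class of $t$ modulo $p^{2k+l}$ determines
whether $\Delta$ is an integer and, if so, its class modulo $p^l$. Taking $l=\ord_p(4nq)$ gives the period.
If $p\nmid P$, then $p$ is odd and $k=r=\ord_pq=0$, so the factor is $1$.
\end{proof}

\subsection{On the congruence $t^2\equiv4+p^{2k}\delta$}

Put $\phi_p(\Delta):=(1-(\Delta/p)p^{-1})^{-1}$ for $\Delta\in A_p$, and $\phi_p(\Delta):=0$ for the other
integers $\Delta$. For $k,r\geq0$ and $\delta\in\bZ$, define the local density
\begin{align*}
\lambda_p(k;\delta,r):=p^{-k}M(G),\qquad
G(t):=\begin{cases}\phi_p\big((t^2-4)/p^{2k}\big),&(t^2\equiv4+p^{2k}\delta\bmod p^{2k+r}),\\
0,&(\text{otherwise}).\end{cases}
\end{align*}
When $r=0$ it does not depend on $\delta$, and we call it $\lambda_p(k)$. In the notation of Section 3.1,
summing a geometric series gives
\begin{align}\label{geom}
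p^{-k}\sum_{j\geq0}p^{-j}M(g_{p,j})=\lambda_p(k;\delta(u)u_p^2,r).
\end{align}
Let $v(p^k)$ be the numbers so denoted in \cite{Ha1}, namely $v(1)=1$, $v(2)=6$, $v(4)=24$,
\begin{align*}
v(2^k)=3\cdot2^{3k-4}\quad(k\geq3),\qquad v(p^k)=\tfrac12p^{3k-2}(p^2-1)\quad(p\geq3,\ k\geq1).
\end{align*}

\begin{prop}\label{local}
1. Let $\delta\in A_p$ and $r\geq1$, with $r\geq3$ if $p=2$. Let $N_k$ be the number of solutions of
$t^2\equiv4+p^{2k}\delta\bmod p^{2k+r}$. Then
\begin{align*}
\lambda_p(k;\delta,r)=p^{-3k-r}\phi_p(\delta)N_k.
\end{align*}
Suppose that $k\geq1$. If $p$ is odd, then $N_k=2$. If $p=2$, then $N_k=8$ when $32\mid4^k\delta$,
and $N_k=0$ otherwise.\\
2. For every prime $p$ and $k\geq0$, we have $\lambda_p(k)=v(p^k)^{-1}-v(p^{k+1})^{-1}$.
\end{prop}

\begin{proof}
1. The formula holds because $\phi_p$ has period $p^r$. For odd $p$, Hensel's lemma gives $N_k=2$.
For $p=2$, put $t=2s$. Then $N_k$ is twice the number of square roots of $1+4^{k-1}\delta$ modulo $2^{2k+r-2}$.
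The modulus is at least $8$ and $4\nmid1+4^{k-1}\delta$, so there are four roots if $8\mid4^{k-1}\delta$
and none otherwise.

2. For $k=0$ we average $\phi_p(t^2-4)$ directly. For $k\geq1$ we add up the first part over $\delta\bmod p$,
or over $\delta\bmod8$ if $p=2$.

\noindent{\bf The case of $p\geq3$.} Here $\phi_p(\Delta)$ is $1$ if $p\mid\Delta$, and is
$(p^2+p(\Delta/p))/(p^2-1)$ otherwise. Using the first formula of \eqref{weil} for $k=0$, we find
\begin{align*}
\lambda_p(0)&=\frac1p\bigg(2+\frac{(p-2)p^2-p}{p^2-1}\bigg)=1-\frac1{v(p)},\\
\lambda_p(k)&=\frac{2}{p^{3k+1}}\bigg(1+\frac{(p-1)p^2}{p^2-1}\bigg)=\frac{1-p^{-3}}{v(p^k)}\qquad(k\geq1).
\end{align*}

\noindent{\bf The case of $p=2$.} Here $\phi_2(\Delta)=1,2,1,\frac23$ for $\Delta\equiv0,1,4,5\bmod8$.
Since $t^2-4\equiv0\bmod4$ for even $t$ and $t^2-4\equiv5\bmod8$ for odd $t$, we have $\lambda_2(0)=\frac56$.
For $k\geq1$, $\lambda_2(k)$ is $8^{-k}$ times the sum of $\phi_2(\delta)$ over the classes $\delta\bmod8$ with
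$32\mid4^k\delta$. This gives $\frac18$ for $k=1$, $\frac1{32}$ for $k=2$ and $\frac{14}{3}8^{-k}$ for $k\geq3$,
which are the required values.
\end{proof}

\section{Main results}

We use the notation of \cite{Ha1}. In a condition $\cC$ on $D\in\D$, the letter $u$ refers to the least positive
solution of $t^2-Du^2=4$, and $D(m):=u_m^2D$. Let $\pi(x;\cC)$ be the sum of $h(D)$ over the $D\in\D$ that satisfy
$\cC$ and $\epsilon(D)<x$. When the limit exists, write
\begin{align*}
\eta(\cC):=\lim_{x\to\infty}\frac{\pi(x;\cC)}{\li(x^2)},\qquad R(x;\cC):=\pi(x;\cC)-\eta(\cC)\li(x^2).
\end{align*}

\subsection{Lemmas}

\begin{lem}\label{key}
Put $K(u,q):=K(f_{u,q};4nu^2q)$. Then
\begin{align*}
\sum_{q\geq1}\frac{K(u,q)}{q^{3/2+\ve}}\ll u^\ve.
\end{align*}
\end{lem}

\begin{proof}
By Lemmas \ref{complete} and \ref{factor}, $K(u,q)$ is at most the product of $K(g_{p,\ord_pq};p^l)$ over
$p^l\,\|\,4nu^2q$. If $p\nmid2nu$ and $p\,\|\,q$, then $l=1$ and $g_{p,1}(t)=((t^2-4)/p)$, so the factor is at most
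$2\sqrt p$ by \eqref{weil}. We bound every other factor by the size of the support. This is at most $p^l$
if $p\nmid u$. It is at most $8p^{l-2k}$ if $k=\ord_pu\geq1$, because $t^2\equiv4\bmod p^{2k}$ has at most $8$ solutions.
Hence, if $u$ has $\omega(u)$ distinct prime factors,
\begin{align*}
K(u,q)\leq8^{\omega(u)}\cdot4nq\prod_{p\,\|\,q,\ p\nmid2nu}\frac{2}{\sqrt p}.
\end{align*}
The sum in the lemma is therefore at most
\begin{align*}
4n\,8^{\omega(u)}\prod_{p\mid2nu}\big(1-p^{-1/2}\big)^{-1}
\prod_p\bigg(1+\frac{2}{p^{1+\ve}}+\sum_{j\geq2}\frac1{p^{j(1/2+\ve)}}\bigg).
\end{align*}
The last product converges, so this is $\ll32^{\omega(u)}\ll u^\ve$.
\end{proof}

\begin{lem}\label{meanL}
Let $S(x)$ be the sum of $u^{-1}L(1,\chi_{D_{t,u}})$ over the admissible pairs $(t,u)$ with $3\leq t<x$.
Then $S(x)=cx+O(x^{2/3+\ve})$ for $x\geq2$, where
\begin{align}\label{c}
c:=\sum_{u\geq1}\prod_p\lambda_p\big(\ord_pu;\delta(u)u_p^2,\ord_pn\big).
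\end{align}
\end{lem}

\begin{proof}
Let $Q:=x^{4/3}$. All the pairs have $u<x$ and $\sqrt{D_{t,u}}<x/u$. So the error made by using \eqref{trunc} in
every term is $\ll\sum_{t<x}\sum_{u}u^{-2}Q^{-1}x\log x\ll x^{2/3}\log x$. Summing over $t$ by
Lemma \ref{complete}, we obtain
\begin{align*}
S(x)=\sum_{u<x}\sum_{q\leq Q}\frac{M(f_{u,q})x+O\big(K(u,q)\log x\big)}{uq}+O(x^{2/3}\log x).
\end{align*}
Since $|M(f_{u,q})|\leq K(u,q)/(u^2q)$, Lemma \ref{key} gives both
\begin{align*}
\sum_{u<x}\sum_{q\leq Q}\frac{K(u,q)}{uq}\ll x^\ve Q^{1/2+\ve}\quad\text{and}\quad
\sum_{u\geq x\text{ or }q>Q}\frac{|M(f_{u,q})|}{uq}\ll x^{-2+\ve}+Q^{-1/2+\ve}.
\end{align*}
After renaming $\ve$, this proves the asymptotic formula with the absolutely convergent series
$\sum_{u,q}M(f_{u,q})/(uq)\ll1$ in place of $c$. For fixed $u$, Lemmas \ref{complete} and \ref{factor} give
$M(f_{u,q})=\prod_pM(g_{p,\ord_pq})$, with $M(g_{p,0})=1$ for $p\nmid2nu$. Thus the sum over $q$ is an Euler product,
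\begin{align*}
\sum_{q\geq1}\frac{M(f_{u,q})}{uq}=\prod_p\bigg(p^{-\ord_pu}\sum_{j\geq0}p^{-j}M(g_{p,j})\bigg),
\end{align*}
and by \eqref{geom} it is the $u$-th term of \eqref{c}.
\end{proof}

\begin{prop}\label{general}
With $c$ as in \eqref{c}, we have
\begin{align*}
\pi\big(x;D\equiv\delta(u)\bmod n\big)=c\,\li(x^2)+O(x^{5/3+\ve}).
\end{align*}
\end{prop}

\begin{proof}
In the notation of \eqref{pell}, the class number formula reads
\begin{align*}
\frac{h(D)}{\nu}=F(y)\frac{L(1,\chi_D)}{u},\qquad F(y):=\frac{y-y^{-1}}{\log y}.
\end{align*}
Let $\Pi(x)$ be the sum of $h(D)/\nu$ over the admissible pairs with $t\geq3$ and $y<x$; they all have $y>2$.
For $y\geq2$ we have $F(y)\ll y$, $F'(y)\ll1$ and, by Lemma \ref{meanL}, $S(y+y^{-1})=cy+O(y^{2/3+\ve})$.
Partial summation gives
\begin{align*}
\Pi(x)=c\int_2^xF(y)\,dy+O(x^{5/3+\ve})=c\,\li(x^2)+O(x^{5/3+\ve}).
\end{align*}
The terms of $\Pi(x)$ are positive, so the case $n=1$ shows that $\sum_{\epsilon(D)<x}h(D)\ll x^2$.
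For any $n$, the terms with $\nu\geq2$ have $\epsilon(D)<\sqrt x$ and $\nu\ll\log x$, and hence contribute
$O(x\log x)$. The terms with $\nu=1$ add up to $\pi(x;D\equiv\delta(u)\bmod n)$.
\end{proof}

\subsection{Main theorem}

Below, $w\mid n^\infty$ means that $w\geq1$ and that every prime factor of $w$ divides $n$.

\begin{thm}\label{main}
Let $n\geq1$ and $\delta$ be integers. For $\alpha\in\bZ_n^*:=(\bZ/n\bZ)^*$, put
\begin{gather*}
W(\alpha;n):=\xi(n)\sum_{m\geq1,\ m\equiv\alpha\bmod n}\beta(m),\\
\xi(n):=\prod_{p\nmid n}\big(1-v(p)^{-1}\big),\qquad
\beta(m):=\prod_{p^l\|m}\frac{v(p^l)^{-1}-v(p^{l+1})^{-1}}{1-v(p)^{-1}}.
\end{gather*}
If $\cC$ is either of the conditions $D\equiv\delta\bmod n$ and $D(n)\equiv\delta\bmod n$, then $\eta(\cC)$ exists and
\begin{align*}
R(x;\cC)=O\big(x^{5/3+\ve}\big)
\end{align*}
for every $\ve>0$, with an implied constant depending only on $n$ and $\ve$. The coefficients are
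\begin{align}
\eta(D\equiv\delta\bmod n)&=\sum_{\alpha\in\bZ_n^*}W(\alpha;n)\,\eta\big(D(n)\equiv\delta\alpha^2\bmod n\big),\label{eta1}\\
\eta\big(D(n)\equiv\delta\bmod n\big)&=\sum_{w\mid n^\infty}\prod_{p^r\|n}\lambda_p(\ord_pw;\delta w_p^2,r).\label{eta2}
\end{align}
If $n$ is a prime power, or if $n\mid24\delta$, then
\begin{align}\label{eta3}
\eta(D\equiv\delta\bmod n)=\sum_{\alpha\in\bZ_n^*}W(\alpha;n)\prod_{p^r\|n}\eta\big(D(p)\equiv\delta\alpha^2\bmod p^r\big).
\end{align}
\end{thm}

\begin{rem}\label{values}
Proposition \ref{local} makes all the terms explicit; for the moduli $2$ and $4$ one adds up classes modulo $8$.
In particular, for $\delta$ and $r$ as in its first part, \eqref{eta2} becomes
\begin{align*}
\eta\big(D(p)\equiv\delta\bmod p^r\big)=\frac{\phi_p(\delta)}{p^r}
\Big(\#\{t\bmod p^r\mid t^2\equiv\delta+4\bmod p^r\}+\kappa\Big).
\end{align*}
Here $\kappa=2/(p^3-1)$ for odd $p$. For $p=2$, we have $\kappa=\frac87,\frac17,\frac1{56}$ according as
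$8\mid\delta$, $4\,\|\,\delta$ or $\delta$ is odd. This formula takes the place of the tables in
\cite[Corollary 4.6]{Ha1}.
\end{rem}

\begin{rem}\label{correction}
In \cite[Theorem 4.8]{Ha1}, formula \eqref{eta3} is stated for all $n$ and $\delta$. It relies on
\cite[Lemma 4.4]{Ha1}, where the ratio $D(p)/D(n)$ for $p\mid n$ is treated as a constant modulo $p^r$.
That ratio is $w_p^2$ with $w=u/u_n$, so it depends on the powers to which the other primes of $n$ divide $u$.
This is the factor $w_p^2$ in \eqref{eta2}. The Example below shows that it cannot be dropped.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E(\delta)$ be the right hand side of \eqref{eta2}. In \eqref{c}, whose terms are non-negative, write $u=mw$
with $m=u_n$ and $w\mid n^\infty$. By Proposition \ref{local}, the primes $p\nmid n$ contribute
$\prod_{p\nmid n}\lambda_p(\ord_pm)=\xi(n)\beta(m)$. For $p\mid n$ we have $u_p=mw_p$. Hence
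\begin{align}\label{c2}
c=\sum_{\gcd(m,n)=1}\xi(n)\beta(m)\sum_{w\mid n^\infty}\prod_{p^r\|n}\lambda_p\big(\ord_pw;\delta(mw)m^2w_p^2,r\big).
\end{align}
Since $\sum_k\lambda_p(k)$ telescopes to $1$, we also have
\begin{align}\label{one}
\sum_{\alpha\in\bZ_n^*}W(\alpha;n)=\sum_{\gcd(m,n)=1}\xi(n)\beta(m)=\prod_{p\nmid n}\sum_{k\geq0}\lambda_p(k)=1.
\end{align}

Now apply Proposition \ref{general} twice. The condition $D(n)\equiv\delta\bmod n$ is the case
$\delta(u)\equiv\delta u_n^{-2}\bmod n$, for which \eqref{c2} and \eqref{one} give $c=E(\delta)$.
The condition $D\equiv\delta\bmod n$ is the case $\delta(u)=\delta$, for which \eqref{c2} gives
$c=\sum_\alpha W(\alpha;n)E(\delta\alpha^2)$. This proves the estimates of the remainder terms, \eqref{eta1}
and \eqref{eta2}.

If $n=p^r$, then $D(n)=D(p)$ and \eqref{eta3} is \eqref{eta1}. Suppose that $n\mid24\delta$.
The $p$-part of $24$ divides $w_p^2-1$, so $\delta w_p^2\equiv\delta\bmod p^r$ for $p^r\,\|\,n$. Thus
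$E(\delta\alpha^2)=\prod_{p^r\|n}\sum_k\lambda_p(k;\delta\alpha^2,r)$. By \eqref{eta2} for the modulus $p^r$,
the factor at $p$ is $\eta(D(p)\equiv\delta\alpha^2\bmod p^r)$, and \eqref{eta3} follows.
\end{proof}

\noindent{\bf Example.} We compare $n=5$ with $n=10$. For $\delta=0,1,2,3,4$, Remark \ref{values} gives
\begin{align*}
\eta\big(D(5)\equiv\delta\bmod5\big)=\frac{25}{62},\quad\frac{63}{248},\quad\frac{125}{372},\quad\frac1{372},\quad\frac1{248},
\end{align*}
in agreement with \cite{Ha1}. In particular, $\eta(D(5)\equiv\alpha^2\bmod5)=\frac4{31}+\frac18\leg{\alpha}{5}$
for $5\nmid\alpha$. For $5\mid n$, put
\begin{align*}
\Theta(n):=\sum_{\alpha\in\bZ_n^*}W(\alpha;n)\leg{\alpha}{5}=\prod_{p\nmid n}\theta_p,\qquad
\theta_p:=\sum_{k\geq0}\leg{p}{5}^k\lambda_p(k).
\end{align*}
We have $0<1-2/v(p)\leq\theta_p\leq1$, $\sum_p1/v(p)<\infty$ and $\theta_2=\frac{79}{108}$.
Hence $0<\Theta(5)<\Theta(10)$. The theorem for $n=5$ gives
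\begin{align*}
\eta(D\equiv1\bmod5)=\frac4{31}+\frac{\Theta(5)}8\approx0.205.
\end{align*}
Suppose that \eqref{eta3} held for $n=10$ with both $\delta=1$ and $\delta=6$. The two factors at $p=2$ have
sum $1$, so adding the two formulas would give
\begin{align*}
\eta(D\equiv1\bmod5)=\frac4{31}+\frac{\Theta(10)}8\approx0.232,
\end{align*}
a contradiction. For general $n$, therefore, \eqref{eta3} has to be replaced by \eqref{eta1} and \eqref{eta2}.

\end{document}
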